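# The quantization error of an arbitrary measure, up to constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesseböhmer, Niemann and Zhu determined the upper quantization dimension of a compactly supported measure on $\mathbb R^d$ and bounded the lower one. We determine the quantization error itself, and even each of its increments, up to factors independent of the measure and of the number of points. The increment estimate holds for every real order and in every doubling metric space. We deduce the exact lower quantization dimension and a necessary and sufficient condition for the dimension to exist. We also give formulas for both dimensions without compact support and in arbitrary separable metric spaces. As an application, self-similar measures with arbitrary overlaps have finite upper quantization coefficient.

## 1. Introduction

Let $\nu$ be a Borel probability measure on a separable metric space $(X,d)$, and let $r\in\mathbb R$. Put $\varphi(s)=s^r/r$ for $r\ne0$ and $\varphi(s)=\log s$ for $r=0$. Define
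$$I(A)=\int\varphi(d(y,A))\,d\nu(y),\qquad V_n=\inf_{1\le \#A\le n}I(A).$$
The $n$-th quantization error $e_{n,r}$ is given by $V_n=\varphi(e_{n,r})$. The quantization dimensions $\underline D_r,\overline D_r$ are the lower and upper limits of $\log n/(-\log e_{n,r})$.

We always assume that $\int\varphi(d(x,y))^+d\nu(y)$ is finite for each $x$, and that $\int\varphi(d(x,y))^-d\nu(y)$ is bounded in $x$. Then all $I(A)$ and $V_n$ are finite. For $r>0$ the assumption says only that $\nu$ has a finite $r$-th moment.

We write $\underline{\operatorname{ord}}f$ and $\overline{\operatorname{ord}}f$ for the lower and upper limits of $\log f(t)/\log(1/t)$ as $t\downarrow0$. Open and closed balls are denoted by $B$ and $\bar B$.

### 1.1 Previous results

Suppose that $\operatorname{supp}\nu\subset\mathbf Q=(0,1]^d$. For a half-open dyadic cube $Q$ of side $\ell(Q)$, put $J(Q)=\nu(Q)\ell(Q)^r$. Let $\beta$ be the $L^q$-spectrum of $\nu$, and for $r>0$ let $q_r=\inf\{q>0:\beta(q)<rq\}$.

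Call a finite dyadic partition of $\mathbf Q$ *$t$-admissible* if $J<t$ on all its members and all their dyadic subcubes. Let $H(t)$ be the least number of cubes of positive mass in such a partition. The partition entropies are $\underline h_r=\underline{\operatorname{ord}}H$ and $\overline h_r=\overline{\operatorname{ord}}H$. Also put
$$\underline F_r=\sup_{\alpha>0}\liminf_{k\to\infty}\frac{\log^+\#\{Q:\ell(Q)=2^{-k},\ J(Q)\ge2^{-\alpha k}\}}{\alpha k\log 2}.$$
The main theorem of Kesseböhmer, Niemann and Zhu [KNZ] states that, for $r>0$,
$$\frac{r\underline F_r}{1-\underline F_r}\le\underline D_r\le\frac{r\underline h_r}{1-\underline h_r}\le\overline D_r=\frac{r\overline h_r}{1-\overline h_r}=\frac{rq_r}{1-q_r}.\tag{1.1}$$
When $q_r>0$, the last term is the Rényi dimension at $q_r$. In particular, $\underline F_r=q_r$ is sufficient for the dimension to exist.

Kesseböhmer and Niemann developed the method further in [KN1]. In [KN2] they treated $-\dim_\infty\nu<r<0$, where $\dim_\infty\nu$ is the supremum of all $\sigma$ with $\nu(Q)=O(\ell(Q)^\sigma)$. They proved $\underline D_r=r\overline h_r/(1-\overline h_r)$ in that range and, under an extra hypothesis, gave bounds for $\overline D_r$. In [KN3] they determined both dimensions of order $0$ when $\dim_\infty\nu>0$.

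These general results concern exponents only. Finer results are known for special classes of measures. The order of $V_n-V_{n+1}$ was found for absolutely continuous measures under a moment condition [GLP] and for Ahlfors–David regular measures [Z]. The order of $V_n$ is known, for example, for self-similar measures with the open set condition [GL2]. In metric measure spaces, Aydın [A] bounds quantization coefficients in terms of densities.

### 1.2 New results

For $x\in X$ and $\rho>0$ put
$$E(x,\rho)=\int_0^\rho\nu(B(x,s))\,s^{r-1}ds=\int\big(\varphi(\rho)-\varphi(d(x,y))\big)^+d\nu(y).$$
A family of pairs $(x_i,\rho_i)$ is *separated* if $d(x_i,x_j)\ge2(\rho_i+\rho_j)$ for $i\ne j$. The balls $B(x_i,2\rho_i)$ are then disjoint. For $n\ge2$ define the non-increasing sequence
$$a_n=\sup\Big\{\min_{i\le n}E(x_i,\rho_i):(x_i,\rho_i)_{i=1}^n\text{ separated}\Big\},\qquad\sup\varnothing=0.$$
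The space $X$ is *$\Lambda$-doubling* if every ball is covered by $\Lambda$ balls of half the radius. This includes $\mathbb R^d$ with any norm.

**Theorem 1.** *Let $X$ be $\Lambda$-doubling and $r\in\mathbb R$. There is $C=C(r,\Lambda)$ such that, for every $\nu$ and every $n\ge1$,*
$$a_{n+1}\le V_n-V_{n+1}\le C\,a_{n+1}.$$
*In particular, for $r>0$,*
$$r\sum_{k>n}a_k\le e_{n,r}^r\le Cr\sum_{k>n}a_k.\tag{1.2}$$

The next theorem closes the gaps in (1.1) and in [KN2], and removes compactness. Dimensions do not depend on the norm, so we use the maximum norm. For dyadic cubes of all sizes in $\mathbb R^d$, put
$$w(Q)=\max\{1,d(0,Q)/10\},\qquad\mathcal W=\{Q:\ell(Q)\le w(Q)\},\qquad\Psi(t)=\sum_{Q\in\mathcal W}\min\{1,J(Q)/t\}.$$
We read $\infty/(r+\infty)$ as $1$.

**Theorem 2.** *Let $\nu$ be a probability measure on $\mathbb R^d$.*

*(a) If $\operatorname{supp}\nu\subset\mathbf Q$ and $r>0$, then*
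$$\underline D_r=\frac{r\underline h_r}{1-\underline h_r}.$$
*Hence the quantization dimension exists if and only if $\underline h_r=\overline h_r$.*

*(b) If $\operatorname{supp}\nu\subset\mathbf Q$ and $-\dim_\infty\nu<r<0$, then $\overline D_r=r\underline h_r/(1-\underline h_r)$.*

*(c) If $r>0$ and $\nu$ has a finite $r$-th moment, then*
$$\frac{\underline D_r}{r+\underline D_r}=\underline{\operatorname{ord}}\Psi,\qquad\frac{\overline D_r}{r+\overline D_r}=\overline{\operatorname{ord}}\Psi=\inf\Big\{q>0:\sum_{Q\in\mathcal W}J(Q)^q<\infty\Big\}.$$

Section 6 shows that the first inequality in (1.1) can be strict even when the dimension exists. So the criterion in (a) covers strictly more measures than the condition $\underline F_r=q_r$.

For dimension formulas, doubling can be dropped too. For $r,t>0$, let $\rho_t(x)$ be the unique solution of $E(x,\rho)=t$.

**Theorem 3.** *Let $X$ be any separable metric space and $r>0$. Put $\Phi(t)=t^{-1}\int\rho_t^r\,d\nu$. Then*
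$$\frac{\underline D_r}{r+\underline D_r}=\underline{\operatorname{ord}}\Phi,\qquad\frac{\overline D_r}{r+\overline D_r}=\overline{\operatorname{ord}}\Phi.$$
*If $\nu$ has bounded support, then $\overline D_r=rq_r/(1-q_r)$, where*
$$\beta(q)=\limsup_{\rho\downarrow0}\frac{\log\int\nu(B(x,\rho))^{q-1}d\nu(x)}{\log(1/\rho)},\qquad q_r=\inf\big(\{q\in(0,1):\beta(q)<rq\}\cup\{1\}\big).$$

For compactly supported measures on $\mathbb R^d$, this $\beta$ is the usual $L^q$-spectrum on $(0,1)$.

Our last result uses the fact that Theorem 1 loses only constants. Suppose that $K=\operatorname{supp}\nu\subset\mathbb R^d$ is compact and infinite. Call $\nu$ *quasi-self-similar* if there is $b>0$ with the following property. For each $\rho\in(0,1]$ there are finitely many maps $f_\omega:K\to K$ and weights $p_\omega>0$ such that
$$b\rho|x-y|\le|f_\omega x-f_\omega y|\le\rho|x-y|,\qquad b\nu\le\sum_\omega p_\omega\,\nu\circ f_\omega^{-1}\le b^{-1}\nu.\tag{1.3}$$
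Every self-similar measure other than a point mass has this property, whatever the overlaps: take the words whose contraction ratio first drops below $\rho$. By bounded distortion and the Gibbs property, the same is true of Gibbs measures of Hölder potentials on $C^{1+\alpha}$ conformal iterated function systems.

**Theorem 4.** *Let $\nu$ be quasi-self-similar and $r>0$. Then $D=\underline D_r=\overline D_r$ is positive, and*
$$e_{n,r}=O(n^{-1/D}),\qquad e_{n,r}^r-e_{n+1,r}^r=O(n^{-1-r/D}).$$

For systems with overlaps, [KNZ] gives $e_{n,r}=n^{-1/D+o(1)}$.

**Sources of ideas.** For $r=1$ and finite spaces, $E(x,\rho)$ and the greedy selection in Lemma 2.2 come from Mettu and Plaxton [MP]. Estimate (4.1) adapts a facility-location lemma of Bădoiu, Czumaj, Indyk and Sohler [BCIS]. Inserting and deleting single points is standard in quantization [GLP]. The choice of the deleted point below resembles the analysis of local search in [GT]. The supermultiplicativity in Section 5 is in the spirit of Peres and Solomyak [PS]. The main new step is the upper bound in Theorem 1.

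## 2. Proof of Theorem 1

Put $c_0=\varphi(1)-\varphi(1/2)>0$. Since $\varphi(\lambda\rho)-\varphi(\mu\rho)=\rho^r(\varphi(\lambda)-\varphi(\mu))$, we have
$$E(x,\rho)\ge c_0\rho^r\nu(\bar B(x,\rho/2)),\qquad\text{and, if }r>0,\quad E(x,\rho)\le\rho^r\nu(B(x,\rho))/r.\tag{2.1}$$

**Lemma 2.1.** *If $d(x,A)\ge2\rho$, then $I(A\cup\{x\})\le I(A)-E(x,\rho)$.*

*Proof.* The difference $I(A)-I(A\cup\{x\})$ equals $\int(\varphi(d(y,A))-\varphi(d(y,x)))^+d\nu(y)$, and $d(y,A)\ge\rho$ on $B(x,\rho)$. ∎

**Lemma 2.2.** *Let $\mathcal F$ be a family of pairs whose radii are bounded away from $0$ and whose separated subfamilies are finite. There is a separated subfamily $\mathcal S$ such that, for each $(x,\rho)\in\mathcal F$, some $(s,\sigma)\in\mathcal S$ satisfies*
$$\sigma<2\rho,\qquad d(x,s)<2(\rho+\sigma)<6\rho.$$

*Proof.* Among the pairs separated from all earlier choices, choose one whose radius is less than twice the infimum of the available radii. This process stops after finitely many steps. Given $(x,\rho)$, let $(s,\sigma)$ be the first chosen pair from which it is not separated; this may be the pair itself. Then $(x,\rho)$ was available at that step, so $\sigma<2\rho$. ∎

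**Lemma 2.3.** *Let $X$ be $\Lambda$-doubling, let $F\subset B(z,2u)$ be Borel, and let $0<\kappa\le1$ and $T\ge0$. If $E(y,\kappa u)\le T$ for all $y\in F$, then $u^r\nu(F)\le C(\kappa,r,\Lambda)\,T$.*

*Proof.* Cover $B(z,2u)$ by $C(\kappa,\Lambda)$ balls of radius $\kappa u/4$. Each of them that meets $F$ lies in a ball of radius $\kappa u/2$ centred in $F$. Apply (2.1). ∎

### The lower bound

Take $A$ with $\#A\le n$ and a separated family of $n+1$ pairs. One of the disjoint balls $B(x_i,2\rho_i)$ misses $A$. Lemma 2.1 gives $V_{n+1}\le I(A)-\min_iE(x_i,\rho_i)$. Optimizing over $A$ and the family gives $a_{n+1}\le V_n-V_{n+1}$. This part does not use doubling.

### The upper bound

Put $t=a_{n+1}$ and $\Delta=V_n-V_{n+1}$. We may assume $\Delta>0$. Fix $0<\theta<\Delta$ and $\varepsilon\in(0,1)$. Below, $C$ depends only on $r,\Lambda$, and $C_\varepsilon$ may also depend on $\varepsilon$.

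Choose $A$ with $\#A\le n+1$ and $I(A)\le V_{n+1}+\theta$. Since $\theta<\Delta$, we have $\#A=n+1$. Let $\delta_0$ be the least distance between two points of $A$, and put $\eta=\varepsilon\delta_0/144$.

**Step 1: choosing a point to delete.** A separated family of pairs with $E>t$ has at most $n$ members. Apply Lemma 2.2 to the pairs with $E>t$ and radius at least $\eta$. We obtain a set $S$ with $1\le\#S\le n$ such that
$$\rho\ge\eta\ \text{ and }\ d(x,S)\ge6\rho\quad\Longrightarrow\quad E(x,\rho)\le t.\tag{2.2}$$
(If there are no such pairs, take any singleton.)

For each $s\in S$ choose a nearest point $\pi(s)\in A$. Since $\#A>\#S$, there is $z\in A\setminus\pi(S)$. Put
$$A'=A\setminus\{z\},\qquad\delta=d(z,A'),\qquad G=I(A')-V_{n+1}.$$
Then $\Delta\le G<\infty$. For every $x$ we have $I(A'\cup\{x\})\ge V_{n+1}$, so Lemma 2.1 gives
$$d(x,A')\ge2\rho\quad\Longrightarrow\quad E(x,\rho)\le G.\tag{2.3}$$

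**Step 2: the geometry of the deleted cell.** For $s\in S$ we have $\pi(s)\in A'$ and $d(s,\pi(s))\le d(s,z)$. Hence, for every $y$,
$$d(y,A')\le d(y,s)+d(s,z)\le2d(y,s)+d(y,z).$$
Taking $y=z$ gives $d(z,S)\ge\delta/2$.

On the cell $W=\{y:d(y,z)<d(y,A')\}$, write $u=d(y,z)$ and $v=d(y,A')-u$. Then
$$0<v\le\min\{\delta,\,2d(y,S)\}.\tag{2.4}$$
Deleting $z$ changes distances only on $W$. Therefore
$$G\le\theta+\int_W\big(\varphi(u+v)-\varphi(u)\big)\,d\nu.\tag{2.5}$$

**Step 3: the part where $u<\delta/24$.** Put $\rho=\delta/12$. By (2.2), $E(z,\rho)\le t$. For $u<\rho/2$ we have $u+v\le13\rho$ and $\varphi(\rho)-\varphi(u)\ge c_0\rho^r$. Thus
$$\varphi(u+v)-\varphi(u)\le C\rho^r+\varphi(\rho)-\varphi(u)\le C\big(\varphi(\rho)-\varphi(u)\big).$$
This part contributes at most $CE(z,\rho)\le Ct$ to (2.5).

**Step 4: the rest of the cell.** For $j\ge0$ put $u_j=2^j\delta/24$ and
$$W_j=\{y\in W:u_j\le u<2u_j\},\qquad F_j=\{y\in W_j:d(y,S)\ge\varepsilon u_j\}.$$
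On $W_j$ we have $[u,u+v]\subset[u_j,26u_j]$. Since $\varphi'(s)=s^{r-1}$, the integrand in (2.5) is at most $Cu_j^r\cdot(v/u_j)$ there.

For $y\in F_j$, (2.2) gives $E(y,\varepsilon u_j/6)\le t$. By Lemma 2.3, $u_j^r\nu(F_j)\le C_\varepsilon t$. Also $v/u_j\le24\cdot2^{-j}$. So $F_j$ contributes at most $C_\varepsilon2^{-j}t$.

For $y\in W_j$ we have $d(y,A')>u_j$, so (2.3) gives $E(y,u_j/2)\le G$. By Lemma 2.3, $u_j^r\nu(W_j)\le CG$, with $C$ independent of $\varepsilon$. On $W_j\setminus F_j$, (2.4) gives
$$v/u_j\le\min\{24\cdot2^{-j},2\varepsilon\}\le(48\varepsilon)^{1/2}2^{-j/2}.$$
So $W_j\setminus F_j$ contributes at most $C\sqrt\varepsilon\,2^{-j/2}G$.

**Step 5: conclusion.** Summing over $j$, we get
$$G\le\theta+C_\varepsilon t+C\sqrt\varepsilon\,G.$$
Take $\varepsilon=\varepsilon(r,\Lambda)$ with $C\sqrt\varepsilon\le1/2$. Then $\Delta\le G\le2\theta+2C_\varepsilon t$. Letting $\theta\downarrow0$ proves the upper bound.

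For $r>0$, separability and dominated convergence give $V_n\to0$. Summing the increments gives (1.2). ∎

**Corollary 2.4.** *Let $X$ be doubling and $r,D>0$. Then $e_{n,r}=O(n^{-1/D})$ if and only if $a_n=O(n^{-1-r/D})$. Moreover,*
$$e_{n,r}\asymp n^{-1/D}\iff a_n\asymp n^{-1-r/D}\iff e^r_{n,r}-e^r_{n+1,r}\asymp n^{-1-r/D}.$$

*Proof.* By Theorem 1, it remains only to deduce the bounds on $a_n$ from those on $V_n$. The upper bound follows from $na_{2n}\le V_n$. If $V_n\asymp n^{-r/D}$, choose an integer $k$ with $V_{kn}\le V_n/2$ for all $n$. Then $V_n/2\le V_n-V_{kn}\le Ckn\,a_{n+1}$. ∎

**Remark.** The constant in Theorem 1 must depend on the space. Take two stars with $k$ points each. Put each centre at distance $1$ from its own leaves, and let all other distances be $2$. For the uniform measure and $r=1$, we have $V_1-V_2\ge1/2$ but $a_2\le1/(2k)$.

## 3. Proof of Theorem 2

From now on constants may depend on $\nu$, but not on $t$ or $n$.

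**Lemma 3.1.** *Let $r>0$, let $X$ be any separable metric space, and put $L(t)=\inf_{n\ge1}(n+V_n/t)$. Then*
$$\underline{\operatorname{ord}}L=\frac{\underline D_r}{r+\underline D_r},\qquad\overline{\operatorname{ord}}L=\frac{\overline D_r}{r+\overline D_r}.$$

*Proof.* If some $V_n$ vanishes, all four quantities are zero. Otherwise $t_n=V_n/n$ decreases strictly to $0$. Let $n(t)=\min\{n:t_n\le t\}$. Then $L(t)\le2n(t)$. If $n<n(t)$, then $V_n/t\ge V_{n(t)-1}/t>n(t)-1$. Hence $L(t)\ge n(t)$.

Since $n(t)=n$ on $[t_n,t_{n-1})$, the two orders of $L$ are the lower and upper limits of
$$\frac{\log n}{\log(1/t_n)}=\frac{\xi_n}{r+\xi_n},\qquad\xi_n=\frac{r\log n}{\log(1/V_n)}.$$
The lower and upper limits of $\xi_n$ are $\underline D_r$ and $\overline D_r$. ∎

We also use the fact that, for positive non-increasing $f$,
$$\overline{\operatorname{ord}}f=\inf\Big\{q>0:\int_0^1f(t)\,t^{q-1}dt<\infty\Big\}.\tag{3.1}$$
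Indeed, the integral converges if $q>\overline{\operatorname{ord}}f$, and its convergence forces $f(t)=O(t^{-q})$.

Put
$$M(t)=1+\#\{n\ge2:a_n>t\},\qquad N(t)=\#\{Q\in\mathcal W:J(Q)>t\}.$$
A separated family with $E>t$ has at most $M(t)$ members. This bound is attained when $2\le M(t)<\infty$.

**Lemma 3.2.** *Let $r\in\mathbb R$ and $R\ge1$. Suppose that every cube of $\mathcal G\subset\mathcal W$ satisfies $J(Q)>t$ and $w(Q)\le R\,\ell(Q)$. Then $\#\mathcal G\le C_d\log(2R)\,M(c_0t)$.*

*Proof.* We may assume $M(c_0t)<\infty$. Let $x_Q$ be the centre of $Q$. By (2.1), $E(x_Q,\ell(Q))>c_0t$, and $\ell(Q)\ge1/R$. Lemma 2.2, applied to the pairs $(x_Q,\ell(Q))$, selects at most $M(c_0t)$ cubes.

Side lengths are powers of $2$, so each $Q\in\mathcal G$ has a selected cube $P$ with $\ell(P)\le\ell(Q)$ and $|x_P-x_Q|<4\ell(Q)$. Then $d(0,P)\ge d(0,Q)-5\ell(Q)$, so $w(P)\ge w(Q)-\ell(Q)/2\ge w(Q)/2$. Consequently
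$$\ell(P)\le\ell(Q)\le w(Q)\le2w(P)\le2R\,\ell(P).$$
For a given $P$, this leaves at most $1+\log_2(2R)$ side lengths for $Q$, and at most $8^d$ cubes of each side length. ∎

### Part (c)

The family $\mathcal W$ is closed under taking subcubes. Its maximal members, which we call *top cubes*, partition $\mathbb R^d$. The parent of a top cube $Q$ is not in $\mathcal W$, which implies $w(Q)\le3\ell(Q)$.

Put $m=\int\max(1,|x|)^rd\nu$. For each cube $P$,
$$\sum_{Q\subset P}J(Q)=\frac{J(P)}{1-2^{-r}}.\tag{3.2}$$
Summing over top cubes gives $\sum_{Q\in\mathcal W}J(Q)\le Cm<\infty$. By (1.2),
$$tL(t)\asymp\min_n\Big(nt+\sum_{k>n}a_k\Big)=t+\sum_{k\ge2}\min(a_k,t)=\int_0^tM(s)\,ds.\tag{3.3}$$
Likewise, $t\Psi(t)=\int_0^tN(s)\,ds$. We claim that, for small $t$,
$$cL(t)\le\Psi(t)\le C\log(1/t)\,L(t).\tag{3.4}$$

*First inequality.* Take a separated family with $E>s$. Discard the pair, if any, with $0\in B(x_i,2\rho_i)$. For each remaining pair, consider the dyadic cubes that meet $B(x_i,\rho_i)$ and have side in $(\rho_i/40,\rho_i/20]$. There are at most $C_d$ of them. They belong to $\mathcal W$ and lie in $B(x_i,2\rho_i)$. By (2.1), one of them has $J>cs$.

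Different pairs give different cubes, so $M(s)\le1+N(cs)$. Integrating and using (3.3) gives $L(t)\le C(1+\Psi(t))$. Finally, $\Psi(t)\ge1$ for small $t$.

*Second inequality.* We have $\nu(Q)w(Q)^r\le m$. So $J(Q)>t$ implies $w(Q)\le(m/t)^{1/r}\ell(Q)$. Lemma 3.2 gives
$$N(t)\le C\log(1/t)\,M(c_0t),\qquad\#\{Q\text{ top}:J(Q)>s\}\le CM(c_0s).$$
A maximal cube among those of $\mathcal W$ with $J\le t$ is either a top cube or a child of a cube counted by $N(t)$. By (3.2),
$$t\Psi(t)\le CtN(t)+C\sum_{Q\text{ top}}\min(J(Q),t).\tag{3.5}$$
The last sum is at most $C\int_0^tM(c_0s)\,ds$. Since $M$ is non-increasing, the right side of (3.5) is at most $C\log(1/t)\int_0^tM(s)\,ds$. This proves (3.4).

Lemma 3.1 and (3.4) identify both orders of $\Psi$. For $0<q<1$,
$$\int_0^\infty\Psi(t)\,t^{q-1}dt=\frac1{q(1-q)}\sum_{Q\in\mathcal W}J(Q)^q.$$
The integral over $[1,\infty)$ converges because $\Psi(t)\le C/t$. For $q>1$, both the series and the integral over $(0,1)$ converge. Now (3.1) gives the last equality in (c). ∎

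### Part (a)

Let $\operatorname{supp}\nu\subset\mathbf Q$. The cubes of $\mathcal W$ with positive mass are then exactly the subcubes of $\mathbf Q$ with positive mass, and they have $w=1$.

The following comparison applies in both (a) and (b). There are $\gamma,C_1>0$ with $J(Q)\le C_1\ell(Q)^\gamma$ for $Q\subset\mathbf Q$. Let $k_t=O(\log(1/t))$ be the least positive integer with $C_12^{-\gamma k_t}<t/2$. Then
$$\frac{N(t)}{k_t}\le H(t)\le1+2^dk_tN(t/2).\tag{3.6}$$

For the first inequality, fix a $t$-admissible partition. Each cube counted by $N(t)$ is a union of members of the partition, at least one of which has positive mass. Each member lies in at most $k_t$ such cubes.

For the second, subdivide exactly those subcubes of $\mathbf Q$ that contain a cube with $J\ge t$. There are at most $k_tN(t/2)$ of them, and the resulting partition is $t$-admissible.

Thus $N$ and $H$ have the same lower and upper orders. For $r>0$, the only top cube of positive mass is $\mathbf Q$, so (3.5) gives $N\le\Psi\le C(N+1)$. Part (a) now follows from (c). ∎

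### Part (b)

Put $h=\underline h_r$ and
$$U_n=e_{n,r}^r=rV_n=\sup_{\#A\le n}\int d(y,A)^rd\nu(y).$$
Let $\mathcal P$ be a partition attaining $H(t)$. Since $r<0$, we have $1\le\sum_{P\in\mathcal P}J(P)\le tH(t)$. Also $H(t)\le2^{dk_t}$. Hence $1\le h<\infty$. We show that
$$\liminf_{n\to\infty}\frac{\log U_n}{\log n}=1-\frac1h.\tag{3.7}$$

Lemma 3.2 with $R=2^{k_t}$, together with (3.6), gives $\underline{\operatorname{ord}}M\ge h$. So for $0<g<h$ we have $a_n>n^{-1/g}$ for all large $n$. Theorem 1 gives $U_n\ge|r|(n-1)a_n$. This proves "$\ge$" in (3.7).

For the reverse inequality, let $\#A\le n$. Let $\mathcal A_k$ consist of the cubes of side $2^{-k}$ that meet $\{y:d(y,A)\le2^{-k}\}$. There are at most $3^dn$ of them, and
$$\int d(y,A)^rd\nu(y)\le1+C\sum_{k\ge0}\sum_{Q\in\mathcal A_k}J(Q).$$
The levels $k\ge k_t$ contribute at most $Cnt$ in total.

Fix a level $k<k_t$. Its cubes with $J\le t$ contribute at most $3^dnt$ to the inner sum. A cube with $J(Q)>t$ is a union of members of $\mathcal P$, and $J(Q)\le\sum_{P\in\mathcal P,\,P\subset Q}J(P)$ because $r<0$. So these cubes contribute at most $tH(t)$.

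Taking $n=H(t)$, we get $U_n\le Cnt\log(1/t)$. Let $t\downarrow0$ along a sequence with $H(t)=t^{-h+o(1)}$. This proves (3.7).

Since $e_{n,r}=O(n^{-1/d})$, the left side of (3.7) is positive. Hence $h>1$ and $\overline D_r=|r|/(1-1/h)=rh/(1-h)$. ∎

**Remarks.** (i) In [KN2], null cubes are counted in $H$, and $\underline h_r$ is replaced by $\lim_{\varepsilon\downarrow0}\underline h_{r-\varepsilon}$. Neither change affects the value. The proof of (3.6) works for both ways of counting. Indicating the order by a subscript, the bound $J\le C_1\ell^\gamma$ gives $N_r(t)\le N_{r-\varepsilon}(t)\le N_r(ct^{1+\varepsilon/(\gamma-\varepsilon)})$.

(ii) The large cubes in (c) are needed. For $p>1$, give the point $2^k$ mass proportional to $2^{-kr}k^{-p}$. The dyadic $L^q$-spectrum vanishes on $(0,1]$, but (c) gives $\overline D_r=r/(p-1)$.

## 4. Proof of Theorem 3

The function $\rho_t$ is Borel, because $\{\rho_t>\rho\}=\{E(\cdot,\rho)<t\}$ is open. By Lemma 3.1, the first assertion of the theorem follows from
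$$\Phi(t)\asymp L(t).\tag{4.1}$$
We prove this with constants depending only on $r$.

*Proof that $\Phi\le CL$.* Let $A$ be finite and $z\in A$. Put $\sigma=\rho_t(z)$ and $u=d(y,z)$. Since $B(z,\sigma)\subset B(y,\sigma+u)$, (2.1) gives
$$E\big(y,2^{1/r}(\sigma+u)\big)\ge(\sigma+u)^r\,\nu(B(z,\sigma))/r\ge t.$$
Thus $\rho_t(y)^r\le2(\sigma+u)^r$. The points with $u\le\sigma/2$ contribute at most $C\sigma^r\nu(\bar B(z,\sigma/2))\le Ct$ to $\int\rho_t^r\,d\nu$. At all other points, $\rho_t(y)^r\le Cu^r$. Summing over a Voronoi partition for $A$ gives $t\Phi(t)\le C(t\,\#A+I(A))$.

*Proof that $L\le C\Phi$.* The pairs $(x,\rho_t(x))$ have radii at least $(rt)^{1/r}$. Their separated subfamilies are finite, because $a_{n+1}\le V_n-V_{n+1}\to0$ holds without doubling. Let $S$ be the set of centres selected by Lemma 2.2. Then $d(y,S)<6\rho_t(y)$ for all $y$, so $I(S)\le Ct\Phi(t)$.

Let $s\in S$ and $y\in B_s=B(s,\rho_t(s))$. Let $s'\in S$ be the centre that Lemma 2.2 assigns to $y$. If $s'=s$, then $\rho_t(s)<2\rho_t(y)$. Otherwise
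$$2\rho_t(s)\le d(s,s')<\rho_t(s)+6\rho_t(y).$$
In both cases $\rho_t(s)\le6\rho_t(y)$. By (2.1),
$$rt\le\rho_t(s)^r\nu(B_s)\le6^r\int_{B_s}\rho_t^r\,d\nu.$$
The balls $B_s$ are disjoint, so $\#S\le C\Phi(t)$. This proves (4.1).

*Bounded support.* Let $0<q<1$. Writing $\rho_t(x)^r=r\int_0^\infty\rho^{r-1}\mathbf 1_{\{E(x,\rho)<t\}}\,d\rho$, we obtain
$$\int_0^1\Phi(t)\,t^{q-1}dt=\frac r{1-q}\int\!\!\int_0^\infty\rho^{r-1}\big(E(x,\rho)^{q-1}-1\big)^+d\rho\,d\nu(x).$$
There is $\rho_0$ such that $E(x,\rho_0)\ge1$ on the support. By (2.1), the expression above is therefore finite exactly when
$$\int_0^{\rho_0}\rho^{rq-1}\int\nu(B(x,\rho))^{q-1}d\nu(x)\,d\rho<\infty.$$
This holds if $\beta(q)<rq$. Conversely, it implies $\beta(q)\le rq$, because the inner integral is non-increasing in $\rho$. Since $\beta$ is non-increasing and $\overline{\operatorname{ord}}L\le1$, (3.1) and (4.1) give $\overline{\operatorname{ord}}L=q_r$. Apply Lemma 3.1. ∎

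## 5. Proof of Theorem 4

Rescale so that $\operatorname{diam}K=1$. We first show that
$$V_{nm}\ge c\,n\,a_{2n}V_m\qquad(n,m\ge1),\tag{5.1}$$
with $c=c(b,r)>0$.

Take a separated family of $2n$ pairs with $E>t>0$. Each ball $B_i=B(x_i,\rho_i)$ meets $K$, so separation gives $\rho_i\le1$. Let $\#A\le nm$. At least $n$ of the disjoint balls $B(x_i,2\rho_i)$ contain at most $m-1$ points of $A$. Fix such an index $i$.

Use (1.3) with $\rho=\rho_i/2$, and consider those $\omega$ for which $f_\omega K$ meets $B_i$. Their weights sum to at least $b\nu(B_i)$. Each such $f_\omega K$ has diameter at most $\rho_i/2$ and lies in $B(x_i,3\rho_i/2)$.

Form $A_\omega\subset f_\omega K$ by moving each point of $A\cap B(x_i,2\rho_i)$ to a nearest point of $f_\omega K$, and adding one arbitrary point of $f_\omega K$. Then $\#A_\omega\le m$. The remaining points of $A$ are at distance at least $\rho_i/2$ from $f_\omega K$. Hence $d(y,A_\omega)\le2d(y,A)$ for all $y\in f_\omega K$. Pulling $A_\omega$ back by $f_\omega$ gives
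$$\int\varphi(d(f_\omega x,A))\,d\nu(x)\ge(b\rho_i/4)^rV_m.$$
By (1.3) and (2.1),
$$\int_{B(x_i,2\rho_i)}\varphi(d(y,A))\,d\nu(y)\ge b^2\nu(B_i)(b\rho_i/4)^rV_m\ge ctV_m.$$
Summing over the $n$ indices and optimizing proves (5.1).

Since $K$ is infinite, all $a_n$ and $V_n$ are positive. Put
$$\lambda=\limsup_{m\to\infty}\frac{\log(1/V_m)}{\log m}=\frac r{\underline D_r}\ge\frac rd.$$
Fix $n\ge2$. By monotonicity of $V_m$, this upper limit can be computed along $m=n^k$. Iterating (5.1) gives $V_{n^k}\ge(cna_{2n})^kV_1$, so
$$\lambda\le-\frac{\log(cna_{2n})}{\log n}.$$
Thus $\lambda<\infty$, and $a_{2n}\le c^{-1}n^{-1-\lambda}$ for every $n\ge2$. Theorem 1 now gives $V_n-V_{n+1}=O(n^{-1-\lambda})$ and $V_n=O(n^{-\lambda})$. In particular, $\overline D_r\le r/\lambda=\underline D_r$. ∎

**Remark.** The matching lower bound is false in general. Almost every orthogonal projection of the natural measure on the four-corner Cantor set is a singular self-similar measure of dimension $1$, by the theorems of Besicovitch and Marstrand. For $r\ge1$ it has $D_r=1$ and $e_{n,r}=o(1/n)$, by [GL1, Theorems 11.6 and 6.2].

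## 6. The first inequality in (1.1) can be strict

**Proposition 6.1.** *For every $r>0$ there is a measure with compact support in $(0,1]$ such that $e_{n,r}\asymp n^{-4}$ and $\underline F_r<q_r$.*

*Proof.* Put $p=1+4r$, $q=1/p$ and $b_j=2^{2^j}$ for $j\ge0$. For $b_j\le i<b_{j+1}$ let $\delta_i=b_j^{-3}$. For $i\ge2$, place mass $m_i=c\,i^{-p}\delta_i^{-r}$ at the point
$$x_i=\tfrac18+\sum_{l\ge i}\delta_l.$$
Since $m_i\le c\,i^{-1-r}$, we can choose $c$ so that the total mass is $1$. The support lies in $[1/8,1]$. For $b_j\le i<b_{j+1}$ we have $x_i-\frac18\le2/b_j\le2i^2\delta_i$.

*The error.* The pairs $(x_i,\delta_i/4)$ are separated and have $E\ge c'i^{-p}$. By Theorem 1, $V_n\ge c''n^{1-p}=c''n^{-4r}$.

For the upper bound, use the points $\frac18$, $x_2,\dots,x_n$, and $x_{\lceil n^2/l\rceil}$ for $1\le l\le n$. There are at most $2n$ of them. If $n<i\le n^2$, then $l=\lfloor n^2/i\rfloor$ satisfies $0\le\lceil n^2/l\rceil-i\le3(i/n)^2$. So $x_i$ is within $3(i/n)^2\delta_i$ of a chosen point. Therefore
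$$V_{2n}\le C\sum_{i>n}i^{-p}(i/n)^{2r}+C\sum_{i>n^2}i^{-p+2r}\le Cn^{-4r}.$$
Thus $e_{n,r}\asymp n^{-4}$. It follows that $D_r=1/4$ and $q_r=q$.

*The quantity $\underline F_r$.* We estimate $\sum J(Q)^q$ over the dyadic intervals of length $\ell=b_j^{-4}$. By subadditivity of $s\mapsto s^q$, three groups of atoms can be treated separately.

- The atoms with $i<b_{j+1}$ contribute at most $C\sum_{i<b_{j+1}}i^{-1}(\ell/\delta_i)^{rq}\le Cb_j^{-rq}\log b_j$.
- Put $g=b_{j+1}$, and split the indices $g\le i<g^2$ into blocks $kg\le i<(k+1)g$. Here $\ell=g\delta_i$, so each block meets at most two intervals. These atoms contribute at most $C\sum_{k<g}(g^{1+r}(kg)^{-p})^q\le Cg^{-3rq}\log g$.
- The atoms with $i\ge b_{j+2}$ lie within $2\ell$ of $\frac18$. They contribute at most $3\ell^{rq}$.

Hence there is $\varepsilon>0$ such that $\sum_{\ell(Q)=2^{-k}}J(Q)^q\le2^{-\varepsilon k}$ for infinitely many $k$. At these levels, at most $\min\{2^k,2^{(\alpha q-\varepsilon)k}\}$ intervals have $J\ge2^{-\alpha k}$. Therefore
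$$\underline F_r\le\sup_{\alpha>0}\min\{1/\alpha,(q-\varepsilon/\alpha)^+\}=\frac q{1+\varepsilon}<q_r.\qquad∎$$

## References

[A] A. D. Aydın, *Asymptotics of the quantization problem on metric measure spaces*, Math. Ann. 394 (2026); arXiv:2503.18779.

[BCIS] M. Bădoiu, A. Czumaj, P. Indyk, C. Sohler, *Facility location in sublinear time*, Proc. ICALP 2005.

[GL1] S. Graf, H. Luschgy, *Foundations of Quantization for Probability Distributions*, Lecture Notes in Math. 1730, Springer, 2000.

[GL2] S. Graf, H. Luschgy, *Asymptotics of the quantization errors for self-similar probabilities*, Real Anal. Exchange 26 (2001).

[GLP] S. Graf, H. Luschgy, G. Pagès, *The local quantization behavior of absolutely continuous probabilities*, Ann. Probab. 40 (2012); arXiv:1009.5093.

[GT] A. Gupta, K. Tangwongsan, *Simpler analyses of local search algorithms for facility location*, preprint, 2008.

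[KN1] M. Kesseböhmer, A. Niemann, *Exact asymptotic order for generalised adaptive approximations*, arXiv:2312.16644.

[KN2] M. Kesseböhmer, A. Niemann, *Quantization dimensions of negative order*, arXiv:2405.13387.

[KN3] M. Kesseböhmer, A. Niemann, *Geometric mean quantization via adaptive approximation*, arXiv:2609.26950.

[KNZ] M. Kesseböhmer, A. Niemann, S. Zhu, *Quantization dimensions of compactly supported probability measures via Rényi dimensions*, Trans. Amer. Math. Soc. 376 (2023); arXiv:2205.15776.

[MP] R. R. Mettu, C. G. Plaxton, *The online median problem*, SIAM J. Comput. 32 (2003), 816–832.

[PS] Y. Peres, B. Solomyak, *Existence of $L^q$ dimensions and entropy dimension for self-conformal measures*, Indiana Univ. Math. J. 49 (2000).

[Z] S. Zhu, *Asymptotic local uniformity of the quantization error for Ahlfors–David probability measures*, arXiv:1708.07657.
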